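# Metallic screening and the universal jump inequality in unconventional plasmas for Ising-type quantum Hall states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The norms of Ising-type quantum Hall wavefunctions map to a two-dimensional plasma with two Coulomb interactions, of strengths $Q_1^2$ and $Q_2^2$. Simulations indicate that this plasma, regularized by hard cores, is a metal at the Moore-Read point $Q_1^2=4$, $Q_2^2=3$. We prove a screening bound that confirms this in the thermodynamic limit. For every $Q_1$, every $0<Q_2^2\le4$ and every packing fraction below $1/8$, the free energy of slowly varying type 2 test charges is at most a vanishing fraction of their bare energy. For $0<Q_1^2\le4$ this holds for test charges of both types. The proof rests on a rigorous form of the Nelson-Kosterlitz inequality for a coarse-grained dielectric tensor, valid at all couplings. The case $Q_1=0$ is the ordinary gas of charged hard disks.

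## I. Introduction

Laughlin's plasma analogy turns questions about quantum Hall quasiparticles into questions about classical screening [1]. Bonderson, Gurarie and Nayak [2] extended it to the Moore-Read state [3] and other Ising-type states. Their plasma has two species, $z$ and $w$, and two types of charge. With the charge vectors

$$q_z=(Q_1,Q_2),\qquad q_w=(0,-Q_2),$$

the potential energy at unit temperature is

$$V=-\sum_{i<j}q_i\cdot q_j\,\ln|x_i-x_j|, \tag{1}$$

and a uniform background neutralizes the type 1 charge. Filling $1/M$ corresponds to $Q_1^2=2M$ and $Q_2^2=3$. The derivation of non-Abelian statistics in Ref. [2] requires this plasma to screen.

Herland, Babaev, Bonderson, Gurarie, Nayak and Sudbø [4] simulated the plasma on a sphere with hard cores, for $Q_1=0$ and $2$ and packing fractions $\eta\le5\cdot10^{-3}$. They found a metal for $Q_2^2$ below about $4$. The metal ends in a Berezinskii-Kosterlitz-Thouless (BKT) transition, at which $Q_2^2\epsilon_{22}^{-1}$ jumps from $0$ to about $4$. They conjectured that the same happens for other values of $M$. Further numerical evidence appears in Refs. [5,6]. We know of no proof of screening for this model.

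In this paper we prove that, for $0<\eta<1/8$,

$$\limsup_{N\to\infty}\epsilon_{22}^{-1}\le0\qquad\text{for all } Q_1\ge0,\quad 0<Q_2^2\le4. \tag{2}$$

An insulator has $\epsilon_{22}^{-1}>0$, so there is no type 2 insulator in this region, for any $M$. When $0<Q_1^2\le4$, the same bound holds for the whole inverse dielectric matrix. This covers the Moore-Read plasmas with $M=1$ and $M=2$. At arbitrary couplings we prove that a coarse-grained type 2 inverse dielectric tensor cannot be small without vanishing: its nonzero eigenvalues have mean at least $4/Q_2^2$.

The method is a rigorous version of the energy-entropy argument of Kosterlitz and Thouless [7]. The obstacle in that argument is that a displaced particle gains positional entropy only if it can be told apart from all the others. We show that in an insulator it can. Its position can be read off, one length scale at a time, from the unscreened part of its field.

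Section II defines the model, reviews related work and gives a local formulation. Section III constructs the coarse-grained dielectric tensor and presents the results. Section IV contains the conclusions. Appendix A proves energy and density bounds, Appendix B the jump inequality, Appendix C the strict positivity of the susceptibility, and Appendix D the bound on test charges.

## II. Model

We use the canonical ensemble of Ref. [4]. There are $N$ particles of each species on a sphere of radius $L$ and area $A$. They have weight $e^{-V}$, with chord distances in Eq. (1), and their geodesic distances must exceed $1$. The packing fraction is $\eta=Ns/A$, where $s$ is the area of one hard disk. Throughout, $Q_1\ge0$, $Q_2>0$ and $0<\eta<1/8$ are fixed as $N\to\infty$. The density $n=N/A$ then satisfies $2\pi n\to8\eta<1$.

For $Q_1=0$ this is the two-component Coulomb gas, about which a good deal is known in other regularizations. Yang proved Debye screening at high temperature [8]. The free-fermion point, $Q_2^2=2$ for point charges, was treated by Bauerschmidt and Webb [9]. For dilute smeared charges with $Q_2^2>2$, Boursier and Serfaty obtained free-energy expansions and multipole statistics [10]. General derivations of the Stillinger-Lovett rule $\epsilon^{-1}=0$ assume decay of correlations [11]. For the one-component plasma, Boursier and Leblé recently established a fluid phase at high temperature [12].

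More is known on the lattice. Fröhlich and Spencer proved that an insulating phase exists [13]. For the discrete Gaussian model, which is dual to the Villain lattice Coulomb gas, Lammers proved a gap in the effective temperature [14], and a recent preprint obtains its universal critical value [15]. D'Alimonte and Lammers proved exponential screening for that gas outside its BKT phase [16]. These conclusions are stronger than ours, but they concern a gas with a positive dual height model. No such dual is known in the presence of hard cores or of the charge asymmetry $Q_1\neq0$. We use none of these results.

### A. Test charges and the dielectric constant

Let $\sigma_x$ be the uniform probability density on the hard disk centered at $x$, and put

$$\rho=\sqrt{2\pi}\Big[\sum_i q_i\sigma_{x_i}-n\,(Q_1,0)\Big].$$

Let $E$ be the gradient field with $\operatorname{div}E=\rho$. Fields have a type index and a direction index, so locally they take values in $\mathbb R^2\otimes\mathbb R^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $\|\cdot\|_S$ for the $L^2$ norm on a set $S$, and $\|\cdot\|_3$ for the $L^3$ norm.

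The Laplacian of $\ln|x-y|$ is constant for $x\ne y$. Smearing over disjoint disks therefore changes each pair energy by a constant, and

$$V=\tfrac12\|E\|^2+\text{const}.$$

Among all fields with divergence $\rho$, $E$ has the least norm.

A neutral distribution of test charges is described by its bare gradient field $g$. Its free energy is

$$\Delta F[g]=\tfrac12\|g\|^2-\ln\big\langle e^{-(E,g)}\big\rangle . \tag{3}$$

For a real spherical harmonic $\psi_l$ of degree $l\ge 1$ and $a\in\mathbb R^2$, the inverse dielectric matrix is defined by

$$\Delta F[\lambda\,a\otimes\nabla\psi_l]=\tfrac12\lambda^2\|\nabla\psi_l\|^2\;a\cdot\epsilon_l^{-1}a+O(\lambda^3).$$

For $l=1$ this is the quantity measured in Ref. [4],

$$\epsilon^{-1}_{\mu\nu}=\delta_{\mu\nu}-\frac{\pi}{A}\langle\mathbf M_\mu\cdot\mathbf M_\nu\rangle , \tag{4}$$

where $\mathbf M_\mu$ is the dipole moment of type $\mu$. Smearing only multiplies the last term by $1+O(L^{-2})$.

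### B. A local formulation

Adding an independent transverse field makes Coulomb interactions local. This device underlies the algorithm of Maggs and Rossetto [17] and the lattice analysis of Ref. [18]. Let $\xi$ be the divergence-free part of a standard white noise, and set

$$\mathcal E(g)=(E,g)+\xi(g).$$

Given the particles, $\mathcal E(g)$ is Gaussian with mean $(E,g)$ and variance at most $\|g\|^2$. We realize such functionals through their coordinates in an orthonormal basis. They are then jointly measurable, and $(\mathcal E+h)(g)=\mathcal E(g)+(h,g)$ for $h\in L^2$. From now on $\langle\cdot\rangle$ includes the average over $\xi$.

Let $\rho,\rho'$ be neutral densities with fields $E,E'$, and let $h\in L^2$ satisfy $\operatorname{div}h=\rho'-\rho$. For any function $\varphi\ge0$,

$$e^{-\frac12\|E\|^2}\Big\langle e^{-\mathcal E(h)-\frac12\|h\|^2}\varphi(\mathcal E+h)\Big\rangle_\xi=e^{-\frac12\|E'\|^2}\big\langle\varphi(E'+\xi)\big\rangle_\xi . \tag{5}$$

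Indeed, the gradient part of $h$ is $E'-E$, which accounts for the change of prefactor. The divergence-free part is a Cameron-Martin shift of $\xi$.

## III. Coarse-graining analysis

### A. Squares on a spherical surface

Cover a fraction $1-o(1)$ of the sphere by disjoint tiles. Each tile is a square in the stereographic chart centered on it. Their common side is a power of two that tends to infinity and is $o(L)$, so the conformal factors are $1+o(1)$. Gauss's law and the $L^2$ norm of a field are conformally invariant, and we compute them in the charts.

An *$\ell$-square* is a dyadic subsquare of side $\ell$ of a tile. The symbols $\mathbb E$ and $\mathbb P$ combine the thermal average with a uniform choice of the squares involved.

A point of a square $S$ is *interior* if its distance from the complement of $S$ exceeds $2$. A *Neumann field* in $S$ is a field that is a gradient in $S$, has zero normal component on $\partial S$, and vanishes outside. Such fields are a standard tool for Coulomb gases [19]. Put $u_S=1_S/|S|$, and let $h_S$ be the Neumann field with

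$$\operatorname{div}h_S=\sqrt{2\pi}\sum_{i\text{ interior}}q_i(\sigma_{x_i}-u_S).$$

The *boundary data* $\beta_S$ consist of:

- the positions and species of the non-interior particles in $S$;
- the number of interior particles of each species;
- the functional $F_S(\nabla\psi)=(\mathcal E-h_S)(1_S\nabla\psi)$, for $\psi\in H^1(S;\mathbb R^2)$.

**Lemma 1.** *Take a family of disjoint squares. Condition on their interior particle numbers, on all particles not interior to any of them, and on $\mathcal E-\sum_Sh_S$. The interior configurations are then independent. The one in $S$ has a law $\pi_S$ that depends only on $\beta_S$, with density proportional to*

$$1_{\text{hard core}}\,\exp\big[-F_S(h_S)-\tfrac12\|h_S\|^2\big]. \tag{6}$$

*If a square $T$ is partitioned into squares $S$, the data $\beta_S$ determine $\beta_T$.*

*Proof.* In Eq. (5), let $\rho'$ be the true density, let $\rho$ have the interior charges spread uniformly over their squares, and take $h=\sum h_S$. The field on the left side is then the true field minus $\sum h_S$. Its Gaussian law and the prefactor do not depend on the interior positions. The exponential and the hard-core constraint both factorize over the squares, which gives Eq. (6).

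For the last claim, a particle that is not interior to $T$ is not interior to its own $S$. So the particle data of $T$ are determined. Moreover,

$$F_T(\nabla\psi)=\sum_SF_S(\nabla\psi)-\int\psi\cdot\operatorname{div}\Big(\sum_Sh_S-h_T\Big), \tag{7}$$

and the positions of particles interior to the squares $S$ cancel from the divergence. ∎

An interior point is *free* if it is farther than $1$ from every particle. A square is *good* if it has an interior particle of each species and its free points have area at least $1$. Otherwise it is *bad*. Appendix A proves the following.

**Lemma 2.** *An $r$-square $T$ satisfies $\mathbb E\|E\|_T^2\le Cr^2$, and*

$$\lim_{r\to\infty}\limsup_{N\to\infty}\mathbb P(T\text{ is bad})=0 .$$

### B. The local dielectric tensor

Define the polarization, the susceptibility, the inverse dielectric tensor and the mean integrated field of a square by

$$P_S=\int h_S,\qquad \chi_S=\frac{\operatorname{Cov}_{\pi_S}(P_S)}{|S|},\qquad B_S=1-\chi_S,\qquad Y_S=F_S(1)+\pi_S(P_S).$$

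Here $F_S(1)\in\mathbb R^2\otimes\mathbb R^2$ collects the values of $F_S$ on constant fields. Thus $Y_S$ and $|S|\chi_S$ are the conditional mean and covariance of $\int_S\mathcal E$. The $4\times4$ matrix $B_S$ is symmetric, and $B_S\le1$. For an $\ell$-square, the hard cores bound $\|h_S\|$, $P_S$ and $B_S$ by a constant $C_\ell$.

The tensor $B_S$ governs the response to an applied field $g$. Adding $g$ to $F_S$ tilts $\pi_S$ by $e^{-(h_S,g)}$. Let $Y_S^g$ be the resulting value of $Y_S$, and put

$$\Phi_S(g)=\tfrac12\|g\|_S^2-\ln\pi_S\big[e^{-(h_S-\pi_Sh_S,\,g)}\big].$$

We expand in the bounded variable $(h_S,g)$ and use the Poincaré inequality to replace $g$ by its mean on $S$. This gives, for all $g\in H^1(S)$,

$$\Big|\Phi_S(g)-\tfrac12\int_Sg\cdot B_Sg\Big|\le C_\ell\big(\|g\|_S^3+\|g\|_S\|\nabla g\|_S\big), \tag{8}$$

$$\Big|Y_S^g-Y_S-\int_SB_Sg\Big|\le C_\ell\big(\|g\|_S^2+\|\nabla g\|_S\big). \tag{9}$$

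Now partition an $r$-square $T$ into $\ell$-squares $S$. Lemma 1 and the law of total covariance give $Y_T=\langle\sum Y_S\,|\,\beta_T\rangle$ and

$$r^2\chi_T=\ell^2\Big\langle\sum_S\chi_S\,\Big|\,\beta_T\Big\rangle+\operatorname{Cov}\Big(\sum_SY_S\,\Big|\,\beta_T\Big). \tag{10}$$

Hence $\mathbb E\chi_S$ increases with the size of the square. With $\tau_\ell=\mathbb E\operatorname{tr}\chi_S$, we also get

$$\mathbb E\Big|\sum_SY_S-Y_T\Big|^2=r^2(\tau_r-\tau_\ell). \tag{11}$$

Controlling fluctuations by the increments of a monotone coarse-grained coefficient is an idea from stochastic homogenization [20].

The numbers $\tau_\ell$ are bounded uniformly in $\ell$ and $N$. To see this, take a unit vector $e\in\mathbb R^2\otimes\mathbb R^2$. Cutting off a linear stream function gives a divergence-free field $g$ that equals $e$ on $S$ and has $\|g\|^2\le C\ell^2$. The variance of $\mathcal E(g)=\xi(g)$ is $\|g\|^2$. Its conditional variance in Lemma 1, applied to $S$ alone, is $\ell^2e\cdot\chi_Se$. Therefore $\langle e\cdot\chi_Se\rangle\le C$.

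Let $B_T^\ell$ be the average of $B_S$ over the $\ell$-squares of $T$. If $T$ is a random $r$-square and $\Lambda$ is the $R$-square containing it, then

$$\mathbb E|B_T^\ell-B_\Lambda^\ell|^2=\mathbb E|B_T^\ell|^2-\mathbb E|B_\Lambda^\ell|^2 \tag{12}$$

in the Hilbert-Schmidt norm. We now take three limits.

1. Any sequence $N\to\infty$ has a subsequence along which the laws of all the $B_T^\ell$ converge. The limits of the $\tau_\ell$ increase with $\ell$ to some $\tau_\infty<\infty$.
2. The limiting second moments in Eq. (12) decrease with the size of the square, so their differences tend to zero. The law of $B_T^\ell$ therefore has a limit $\nu_\ell$ as $r\to\infty$.
3. The laws $\nu_\ell$ are tight, because $\chi_S\ge0$ has bounded mean trace. Let $\nu$ be any limit point as $\ell\to\infty$.

We call $\nu$ a *limiting law* of the inverse dielectric tensor. It may be spread over several matrices, and these may be anisotropic. We make no assumption about uniqueness or symmetry of the phase.

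### C. Results

The first result holds at all couplings. It is proved in Appendix B.

**Theorem 1 (jump inequality).** *Let $B$ lie in the support of a limiting law, and let $q$ be $q_z$ or $q_w$. Let $k\in\{0,1,2\}$ be the rank of the map $v\mapsto B(q\otimes v)$. Then, for an orthonormal basis $e_1,e_2$ of the plane,*

$$t:=\sum_{i=1}^2(q\otimes e_i)\cdot B(q\otimes e_i)\ \ge\ 4k. \tag{13}$$

Write $B^{\mu\nu}$ for the $2\times2$ blocks of $B$ labeled by charge type. Taking $q=q_w$ gives

$$Q_2^2\operatorname{tr}B^{22}\ge4\operatorname{rank}B^{22}. \tag{14}$$

For an isotropic block $B^{22}=\epsilon^{-1}1$, this says that either $\epsilon^{-1}=0$ or $Q_2^2\epsilon^{-1}\ge4$. The constant $4$ is the one predicted by Nelson and Kosterlitz [21] and observed in Ref. [4]. It does not depend on $Q_1$.

To include the borderline couplings we need one more fact, proved in Appendix C.

**Lemma 3.** *For $\nu$-almost every $B$, all eigenvalues of $B^{22}$ are strictly less than $1$. If $Q_1>0$, the same holds for $B^{11}$.*

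**Corollary.** *If $Q_2^2\le4$, then $B^{22}=0$ and $B^{12}=0$ almost surely under every limiting law. If also $0<Q_1^2\le4$, then $B=0$ almost surely.*

*Proof.* If $B^{22}\ne0$, Lemma 3 gives $\operatorname{tr}B^{22}<\operatorname{rank}B^{22}$, which contradicts Eq. (14). Hence $t=0$ for $q=q_w$. Equation (13) then forces $k=0$, so $B^{12}=0$. For $q=q_z$ and $Q_1>0$, Eq. (13) now reads $Q_1^2\operatorname{tr}B^{11}\ge4\operatorname{rank}B^{11}$, and the same argument applies. ∎

Appendix D converts this local statement into a bound on the free energy (3) of the original model, with no subsequences.

**Theorem 2 (screening).** *Let $0<\eta<1/8$, $Q_1\ge0$ and $0<Q_2^2\le4$. For every $\delta>0$ there are $C_\delta$ and $N_\delta$ such that*

$$\Delta F[g]\le\delta\|g\|^2+C_\delta\big(\|g\|_3^3+\|\nabla g\|^2\big) \tag{15}$$

*for all $N\ge N_\delta$ and all test fields $g\in H^1$ of type 2. If also $0<Q_1^2\le4$, this holds for test fields with components of both types.*

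Theorem 2 has two direct consequences. In both, $a$ is any charge vector of a kind covered by the theorem. We use Bochner's inequality $\|\nabla g\|\le\|\operatorname{div}g\|$ for gradient fields on the sphere.

First, take $g=\lambda a\otimes\nabla\psi_l$ and let $\lambda\to0$. Then

$$a\cdot\epsilon_l^{-1}a\le2|a|^2\Big[\delta+C_\delta\frac{l(l+1)}{L^2}\Big].$$

So $\limsup a\cdot\epsilon_l^{-1}a\le0$ whenever $N\to\infty$ and $l/L\to0$. For $l=1$ this proves Eq. (2).

Second, place test charges $\pm a$, smeared over disks of unit diameter, at distance $r$. The charges may be fractional. Their bare energy is $\frac12\|g\|^2=|a|^2\ln r+O(1)$, while $\|g\|_3$ and $\|\nabla g\|$ stay bounded. Hence

$$\limsup_{r,N\to\infty}\frac{\Delta F}{\ln r}\le0 .$$

No logarithmic attraction between the test charges survives.

## IV. Conclusions

We have proved that the hard-core unconventional plasma has no insulating type 2 response when $Q_2^2\le4$ and $\eta<1/8$. This holds for every $Q_1$, including values at which the plasma is expected to crystallize [5]. It establishes the type 2 screening conjectured in Ref. [4] for all $M$. For the Moore-Read plasmas with $M=1,2$, both types of charge are screened. At all couplings, the local inverse dielectric tensor obeys the jump inequality with the universal constant $4$.

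Several things are not proved here.

- The Corollary is an equality, but Theorem 2 is an upper bound. The opposite bound $\epsilon^{-1}\ge0$ is the usual stability condition, assumed in Appendix B of Ref. [4]. Given that condition, the limit in Eq. (2) exists and is zero.
- We obtain no screening length, and we do not treat type 1 test charges for $M>2$.
- We do not construct the insulating phase at large $Q_2$, or show that Eq. (14) is saturated at the transition.
- The braiding argument of Ref. [2] uses exponential screening and defines the plasma by analytic continuation instead of hard cores. Our results concern the model of Ref. [4] and do not by themselves prove non-Abelian statistics.

## Appendix A: Energy and density bounds

This appendix proves Lemma 2.

### 1. Energy

Cut the sphere along parallels and meridians into pieces of bounded diameter whose areas are integer multiples of $1/n$. Take them large enough that a boundary layer of unit width fills less than a fraction $(1-8\eta)/2$ of each piece.

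In each piece, place $n$ times its area of particles of each species, one at a time and outside the layer. Each particle excludes an area at most $\pi$, so an area bounded below is always available. Counting labelings, these configurations have probability at least $e^{-CN}$ for independent uniform particles.

Each piece is neutral and has bounded charge density. Its charge is therefore the divergence of a field of bounded norm, supported in a cap of bounded radius. These caps have bounded overlap, so $\|E\|^2\le CN$.

The partition function with weight $e^{-\|E\|^2/2}$, relative to independent uniform particles, is thus at least $e^{-CN}$. It follows that

$$\mathbb P(\|E\|^2>s)\le e^{CN-s/2}. \tag{A1}$$

This gives $\langle\|E\|^2\rangle\le CN$, and hence the first claim.

### 2. Good squares for $Q_1>0$

Test Gauss's law against a fixed smooth cutoff $\psi$ rescaled to $T$. Since $\|\nabla\psi\|$ is bounded, $\mathbb E|\int\psi\rho|=O(r)$. The two components of this estimate show that both $\sum_i\psi(z_i)$ and $\sum_i\psi(w_i)$ differ from $n\int\psi$ by $O(r)$ in mean.

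Take $\psi=1$ outside a thin boundary layer of $T$. With probability tending to one as $r\to\infty$, both species are then present in the interior. Since $8\eta<1$, a positive fraction of $T$ is also free.

### 3. Good squares for $Q_1=0$

Without the background, empty and jammed regions must be excluded by a separate argument. Fix $n'$ with $4\eta/\pi<n'<1/2\pi$. We call $T$

- *dense* if it holds at least $nr^2$ particles;
- *roomy* if it holds at most $2n'r^2$ particles;
- *calm* if $\|E\|_T^2\le Kr^2$.

The mean occupation is $(2n+o(1))r^2$ and the maximum is $O(r^2)$. So in every configuration a fraction at least $2c_0>0$ of the squares is dense, and likewise for roomy squares.

Fix $0<\alpha<c_0$. By Eq. (A1) we can choose $K$ so that, with probability $1-o(1)$, at most a fraction $\alpha$ of the squares fails to be calm. The calm dense squares and the calm roomy squares then each make up a fraction at least $c_0$.

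A *pair* is an interior $z$ and an interior $w$ at distance at most $\lambda$. Let $U$ be the set of particles of one species that are farther than $2\lambda$ from $\partial T$ and belong to no pair. Testing Gauss's law against $(1-2\operatorname{dist}(\cdot,U)/\lambda)_+$ gives $|U|\le C\sqrt K\,r^2/\lambda$ in a calm square. Fix $\lambda$ large. For large $r$, a calm dense square then contains at least $cr^2$ pairs.

A roomy square has free area at least $cr^2$. Apply the Cauchy-Schwarz inequality to the free areas of subsquares of side about $\lambda/2$. For large $\lambda$, it shows that the positions available to a new pair have four-dimensional volume at least $cr^2$.

A calm bad square is therefore of one of two kinds:

1. It lacks an interior particle of one species. Then it is not dense, so it is roomy.
2. It has free area below $1$. Then it is not roomy, so it is dense.

Choose $T$ and $T'$ independently; they differ with probability $1-o(1)$. Suppose that both are calm, $T$ is dense and $T'$ is roomy. Move a pair from $T$ to an available position in $T'$.

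The change of charge is the divergence of a field $h$ of bounded norm, supported in two tubes that join the members of the old pair and of the new pair. Thus $\Delta V\le(E,h)+\frac12\|h\|^2$. By Cauchy-Schwarz and calmness, the average of this bound over all such moves is at most a constant. Jensen's inequality gives

$$\sum_{\text{pairs in }T}\ \int_{\text{positions in }T'}e^{-\Delta V}\ge c\,r^4 .$$

Average this inequality over the event that, in addition, $T'$ is of the first kind or $T$ is of the second. Exchange the old and new positions in the Gibbs integral. The average of the left side is then bounded by the largest possible value, after the move, of the number of pairs in $T'$ times the available volume in $T$.

If $T'$ was of the first kind, these two factors are $O(1)$ and $O(r^2)$. If $T$ was of the second kind, they are $O(r^2)$ and $O(1)$. The event therefore has probability $O(r^{-2})$.

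Suitable partner squares make up a fraction at least $c_0$. Hence $\mathbb P(T\text{ is bad})\le\alpha+O(r^{-2})+o(1)$. Since $\alpha$ is arbitrary, Lemma 2 follows. ∎

## Appendix B: The energy-entropy inequality

This appendix proves Theorem 1. We move one particle across a square of side $R$. To leading order, the mean work is at most $\frac12t_+\ln R$, where $t_+=\max(t,0)$. The two endpoints can be partly recovered from the final state, which yields an entropy $2k\ln R$. The work must be at least as large as this entropy.

### 1. Choice of scales

Fix $B$ and $q$. Parameters are chosen in the following order: a power of two $b$, a number $\delta\in(0,\frac12)$, dyadic lengths $\ell\le r_0$, an integer $J$, and finally a large $N$ in the subsequence defining $\nu$.

Constants $C$ depend only on $\eta$, the charges and $B$. Constants $C_b$ may also depend on $b$. In this appendix, constants implicit in $O(\cdot)$ may also depend on $\delta$, $\ell$ and $r_0$, but not on $J$ or $N$.

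Put $r_j=r_0b^j$ and $R=r_J$. Let $\Lambda$ be a random $R$-square, and call its $r_0$-squares *cells*. The letter $S$ always denotes an $\ell$-square. Let $\widetilde B(x)$ be the average of $B_S$ over the cell containing $x$.

Let $3p>0$ be the $\nu$-measure of the open ball of radius $\delta$ about $B$. Choose $\ell$ so that this ball has $\nu_\ell$-measure above $2p$ and $\tau_\infty-\lim_N\tau_\ell<p\delta^2$. By Eq. (12) and Lemma 2, we can choose $r_0$ so that, for every $J$ and all large $N$,

$$\mathbb P(|B_\Lambda^\ell-B|<\delta)\ge2p,\qquad \mathbb E|\widetilde B(x)-B_\Lambda^\ell|\le p\delta,\qquad \mathbb P(\text{a cell is bad})\le p\delta .$$

Here $x$ is uniform in $\Lambda$.

Let $G$ be the event that $|B_\Lambda^\ell-B|<\delta$ and at least half of the cells are good. Then $\mathbb P(G)\ge p$. Write $\mathbb E_*$ for the average conditioned on $G$. Using also Eq. (11), we have

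$$\mathbb E_*|\widetilde B(x)-B|\le2\delta,\qquad \mathbb E_*(\text{fraction of bad cells})\le\delta,\qquad \mathbb E_*\Big|\sum_{S\subset T}Y_S-Y_T\Big|\le\delta r_j, \tag{B1}$$

where $T$ is a uniform $r_j$-square of $\Lambda$.

### 2. Transfer fields

For a cell $c$, let $T_j(c)$ be the $r_j$-square containing it. For $1\le j\le J$, let $f_c^j$ be the Neumann field in $T_j(c)$ with

$$\operatorname{div}f_c^j=\sqrt{2\pi}\,q\,\big(u_{T_{j-1}(c)}-u_{T_j(c)}\big).$$

Then $f_c=\sum_jf_c^j$ has divergence $\sqrt{2\pi}\,q\,(u_c-u_\Lambda)$. Gradients of these fields are taken separately in each cell.

By reflection, the gradient of the Neumann Green function of a square is bounded by $C/|x-y|$. The cosine expansion gives $\|\nabla f^j_c\|=\|\operatorname{div}f^j_c\|$. Therefore

$$\sup|f_c^j|+\|\nabla f_c^j\|\le C/r_{j-1}. \tag{B2}$$

In particular $|(f_c^i,f_c^j)|\le Cb^{2+i-j}$ for $i\le j$. Summing over levels gives

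$$\|f_c\|^2\le C_bJ,\qquad \sup|f_c|+\|f_c\|_3+\|\nabla f_c\|=O(1). \tag{B3}$$

Let $\operatorname{av}$ denote the uniform average over $c$. The field $f_c^j$ has mean zero over the choice of $T_{j-1}(c)$ inside $T_j(c)$, and the higher levels do not depend on that choice. So $\operatorname{av}f_c=0$, and different levels are pointwise uncorrelated. A given point lies in $T_j(c)$ with probability $r_j^2/R^2$. Hence

$$\operatorname{av}|f_c(x)|^2\le C_bJ/R^2,\qquad \operatorname{av}|f_c^j(x)|\le C_br_j/R^2. \tag{B4}$$

We also need the sharp mean energy. Divide the unit square into $b^2$ subsquares $s$. Let $I_b$ be the mean, over $s$, of the squared norm of the Neumann field with divergence $u_s-1$. In terms of the nonconstant Neumann eigenfunctions $\phi_m$ and eigenvalues $\pi^2|m|^2$, where $m\in\mathbb Z_{\ge0}^2\setminus\{0\}$,

$$I_b=\sum_m\frac{p_m}{\pi^2|m|^2},\qquad p_m=b^{-2}\sum_s(u_s,\phi_m)^2 .$$

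Jensen's inequality gives $p_m\le1$, and Parseval's identity gives $\sum p_m\le b^2$. So $I_b$ is at most the sum of the first $b^2$ inverse eigenvalues, which is at most $(\ln b)/2\pi+C$.

By the symmetry of the square, the mean of the integrated tensor product of this field with itself is $I_b/2$ times the identity. By scale invariance every level contributes equally, and

$$\operatorname{av}\int f_c\cdot Bf_c=\pi t\,I_b\,J\le J\big(\tfrac12t_+\ln b+C\big). \tag{B5}$$

### 3. Moving one particle

On the event $G$, choose an ordered pair $(c,c')$ of distinct good cells uniformly. Its law is symmetric in $c$ and $c'$. It is bounded by $C$ times the uniform law on all pairs of cells, a fact we use without further comment.

Choose uniformly an interior particle $y$ of charge $q$ in $c$ and a free point $x$ in $c'$. Let $g_x$ be the Neumann field in $c'$ with divergence $\sqrt{2\pi}\,q\,(\sigma_x-u_{c'})$, and define $g_y$ in $c$ likewise. Move the particle from $y$ to $x$, and add to $\mathcal E$ the field

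$$h=f+g_x-g_y,\qquad f=f_{c'}-f_c .$$

This field has divergence $\sqrt{2\pi}\,q\,(\sigma_x-\sigma_y)$.

Let $\beta'$ be the collection of boundary data of the $\ell$-squares of $\Lambda$ after the move. Let $\kappa(c,c'|\beta')$ be any probability distribution on pairs of cells that depends only on $\beta'$. It represents a guess of the two endpoints.

Apply Eq. (5) and exchange the roles of $x$ and $y$. After the exchange there are at most $Cr_0^2$ choices of the particle $x$, the point $y$ ranges over an area at most $Cr_0^2$, and $\kappa$ sums to one. Thus

$$\mathbb E\sum_{c\ne c'}\sum_y\int dx\;e^{-\mathcal E(h)-\frac12\|h\|^2}\kappa(c,c'|\beta')\le Cr_0^4 , \tag{B6}$$

where the first sum runs over all distinct cells, good or not.

Let $\Xi$ denote the conditioning of Lemma 1 for the $\ell$-squares of $\Lambda$ outside $c\cup c'$. It determines the allowed $x$ and $y$ and, given these, the data $\beta'$. We may therefore replace the exponential in Eq. (B6) by its conditional mean $e^{-W}$. By Lemma 1,

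$$W=\langle\mathcal E(f)|\Xi\rangle+\mathcal E(g_x-g_y)+\tfrac12\|h\|^2_{c\cup c'}+\sum_{S\not\subset c\cup c'}\Phi_S(f). \tag{B7}$$

Now restrict Eq. (B6) to $G$ and to good cells. Our random choice of $(c,c',y,x)$ has density at most $Cb^{-4J}$. Including this choice in $\mathbb E_*$, we obtain $\mathbb E_*[e^{-W}\kappa]\le Cr_0^4b^{-4J}/p$. Jensen's inequality gives

$$\mathbb E_*W+\mathbb E_*[-\ln\kappa]\ge4J\ln b-O(1). \tag{B8}$$

### 4. The mean work

The first term of Eq. (B7) changes sign when $c$ and $c'$ are exchanged, because $\Xi$ is symmetric in them. Its mean is therefore exactly zero. The second term has mean $O(1)$, by the energy bound of Lemma 2 and $\mathbb P(G)\ge p$. The third is $O(1)$ by Eq. (B3).

For the last term, use Eqs. (8) and (B3). Then use the Poincaré inequality on each cell to replace $B_S$ by its cell average. The two omitted cells contribute $O(1)$, so

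$$\sum_{S\not\subset c\cup c'}\Phi_S(f)=\tfrac12\int f\cdot\widetilde Bf+O(\sqrt J).$$

By Eqs. (B1) and (B4), replacing $\widetilde B$ by $B$ changes the mean by at most $C_b\delta J$.

The mean total variation distance between the law of $(c,c')$ and that of two independent uniform cells is at most $2\delta+b^{-2J}$. By Eq. (B3), passing to independent cells costs at most $C_b\delta J+O(1)$. The cross term between $f_c$ and $f_{c'}$ then vanishes, and Eq. (B5) gives

$$\mathbb E_*W\le J\big(\tfrac12t_+\ln b+C+C_b\delta\big)+O(\sqrt J). \tag{B9}$$

### 5. Locating the endpoints

We construct $\kappa$ as a product of conditional distributions, for $j=J,\dots,1$. At level $j$ the squares $T_j(c)$ and $T_j(c')$ are given, and we guess $T_{j-1}(c)$ and $T_{j-1}(c')$. The bookkeeping is that of Fano's inequality with lists [22].

If the two given squares coincide, or if the rule below is undefined, we guess uniformly. For the true cells, the squares coincide with probability at most $Cb^{-2(J-j)}$. These levels contribute $O(1)$ in total to $\mathbb E_*[-\ln\kappa]$.

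Otherwise let $T=T_j(c')$. The treatment of $T_j(c)$ is the same with signs reversed. The fields $f_c^i$ and $f_{c'}^i$ with $i>j$ are known, so we subtract their contribution from $\beta'$. What remains in $T$ are the boundary data of the original state, modified by the particle at $x$ and by the field

$$f_{\le j}+g_x,\qquad f_{\le j}=\sum_{i\le j}f_{c'}^i .$$

Let $Y_S''$ be the value of $Y_S$ computed from these modified data.

The modification leaves $F_T$ unchanged. Indeed, the added field has zero normal component on $\partial T$ and divergence $\sqrt{2\pi}\,q\,(\sigma_x-u_T)$. The change of $h_T$ caused by the new particle has the same two properties, so the two agree when tested against gradients. The only change in $\beta_T$ is that one interior particle number has increased by one.

By Eq. (7) we can therefore recover the original $\beta_T$, and with it the original $Y_T$. So the vector

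$$D=\sum_{S\subset T}Y_S''-Y_T$$

is computable from $\beta'$ and the given squares.

Apply Eq. (9) to the squares outside $c'$. The squares inside $c'$ change the sum by $O(1)$, since $Y_S-\int_S\mathcal E$ is bounded. By Eq. (B2), both $\|f_{\le j}\|^2$ and $\sum_S\|\nabla f_{\le j}\|_S$ are $O(j)$. Replacing $B_S$ by cell averages as before, we get

$$D=\Big(\sum_{S\subset T}Y_S-Y_T\Big)+\int(\widetilde B-B)f_{\le j}+B\int f_{\le j}+O(j).$$

Integration by parts gives $\int f_{\le j}=-\sqrt{2\pi}\,q\otimes v$, where $v$ is the center of $c'$ measured from the center of $T$. Equations (B1) and (B4) bound the first two terms. Hence, on the event that the two given squares differ,

$$\mathbb E_*\big|D+\sqrt{2\pi}\,B(q\otimes v)\big|\le C_b\delta\,r_j+O(j). \tag{B10}$$

List the $r_{j-1}$-squares of $T$ that contain a point $v'$ with

$$|D+\sqrt{2\pi}\,B(q\otimes v')|\le r_{j-1}.$$

Such points lie within $Cr_{j-1}$ of an affine subspace of dimension $2-k$. The list thus has at most $Cb^{2-k}$ members. By Eq. (B10) and Markov's inequality, it misses the true square with probability at most $C_b\delta+O(jb^{-j})$.

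Guess uniformly from the list with probability $\frac12$, and uniformly from all $b^2$ subsquares otherwise. If the list is empty, guess uniformly. The mean contribution to $-\ln\kappa$ is at most

$$(2-k)\ln b+C+C_b\delta+O(jb^{-j}).$$

Summing over levels and over both endpoints,

$$\mathbb E_*[-\ln\kappa]\le2J\big[(2-k)\ln b+C+C_b\delta\big]+O(1). \tag{B11}$$

Insert Eqs. (B9) and (B11) into Eq. (B8), divide by $J$, and let $J\to\infty$. The result is

$$\big(\tfrac12t_+-2k\big)\ln b+C+C_b\delta\ge0 .$$

Letting $\delta\to0$ and then $b\to\infty$ gives $t_+\ge4k$. If $k\ge1$ this is Eq. (13). If $k=0$, then $t=0$ by definition. ∎

## Appendix C: Strict positivity of the susceptibility

This appendix proves Lemma 3. We use a $w$-particle for type 2 and a $z$-particle for type 1.

Fix $\alpha>0$. Choose $\ell_0$ so that an $\ell_0$-square $S$ is bad with probability below $\alpha$ for large $N$. If $S$ has interior particles of the chosen species, pick one uniformly and call its position $x$. Given $\beta_S$ and the other particles, $x$ has a density $\varphi$ on the set $\Omega$ of allowed interior positions. If $S$ is good, then $|\Omega|\ge1$.

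Let $g_{x,x'}$ be the change of $h_S$ when the particle moves to $x'$. Equation (6) gives

$$\frac1{\varphi(x)}=\int_\Omega e^{-\mathcal E(g_{x,x'})-\frac12\|g_{x,x'}\|^2}dx' .$$

For $|\Omega|\ge1$, Jensen's inequality implies

$$\ln\varphi(x)\le\int_\Omega\Big(|\mathcal E(g_{x,x'})|+\tfrac12\|g_{x,x'}\|^2\Big)dx'.$$

By Lemma 2, the right side has mean bounded uniformly in $N$. So for some $K$, the event $\mathcal A$ that $x$ exists and $\varphi(x)\le K$ has probability at least $1-2\alpha$. With probability at least $1-4\alpha$, we then have $\mathbb P(\mathcal A|\beta_S)\ge\frac12$.

Let $e$ be a unit vector of the relevant charge type. The chosen particle contributes $-\sqrt{2\pi}\,q\otimes x+o(1)$ to $P_S$, where $x$ is measured from the center of $S$. Requiring $e\cdot P_S$ to lie within $s$ of its mean under $\pi_S$ confines $x$ to a strip of area at most $C\ell_0(s+o(1))$.

Choose $s$ so small that $K$ times this area is at most $\frac14$. When $\mathbb P(\mathcal A|\beta_S)\ge\frac12$, the deviation exceeds $s$ with conditional probability at least $\frac14$. Thus, with probability at least $1-4\alpha$, the relevant block of $\chi_S$ is at least $\chi_0=s^2/4\ell_0^2$.

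By Eq. (10), the susceptibility of a larger square dominates the conditional mean of the average susceptibility of its $\ell_0$-squares. So for $r\ge\ell\ge\ell_0$, the relevant block of $1-B_T^\ell$ is at least $\chi_0(1-\theta)$, where $\theta\ge0$ and $\mathbb E\theta\le4\alpha$. It is therefore at least $\chi_0/2$ with probability at least $1-8\alpha$. This is a closed condition, so the same bound holds under $\nu$. Letting $\alpha\to0$ completes the proof. ∎

## Appendix D: The free energy of test charges

This appendix proves Theorem 2. Let $\mathcal V$ be the type 2 subspace of $\mathbb R^2\otimes\mathbb R^2$, or the whole space if $0<Q_1^2\le4$. Let $m_N(\ell)$ be the positive part of the largest eigenvalue of the quadratic form $\mathbb EB_S$ on $\mathcal V$. By Eq. (10), it is nonincreasing in $\ell$. We first show that

$$\lim_{\ell\to\infty}\limsup_{N\to\infty}m_N(\ell)=0. \tag{D1}$$

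If this fails, monotonicity gives some $\delta_0>0$ and a sequence $N\to\infty$ along which $\liminf m_N(\ell)\ge\delta_0$ for every $\ell$. Form a limiting law $\nu$ from this sequence. On symmetric matrices $B\le1$, the positive part of the largest eigenvalue on $\mathcal V$ is convex, continuous and bounded. Its $\nu$-mean is therefore at least $\delta_0$, which contradicts the Corollary.

Now let $g$ be a test field with values in $\mathcal V$. Since $g$ is a gradient, $\mathcal E(g)=(E,g)$. This has mean zero by rotation invariance. Condition as in Lemma 1 on the family of all $\ell$-squares, and apply Jensen's inequality to the outer average in Eq. (3). We obtain

$$\Delta F[g]\le\tfrac12\|g\|^2_{\text{outside tiles}}+\sum_S\langle\Phi_S(g)\rangle .$$

The left side is invariant under rotations of $g$, so we may average the right side over them. The first term becomes $o(1)\|g\|^2$.

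In an orthonormal frame, the rotational average of $g_{\mu i}(x)g_{\nu j}(x)$ is $(g_\mu,g_\nu)\delta_{ij}/2A$. This is a constant positive semidefinite matrix supported on $\mathcal V$, with trace $\|g\|^2/A$. Also, derivatives of $g$ in the charts differ from covariant derivatives by a factor $1+o(1)$ and a term $o(1)|g|$. Equation (8) therefore gives

$$\Delta F[g]\le\big[\tfrac12m_N(\ell)+o(1)\big]\|g\|^2+C_\ell\big(\|g\|_3^3+\|g\|\,\|\nabla g\|\big),$$

where $o(1)$ tends to zero as $N\to\infty$ at fixed $\ell$, uniformly in $g$.

By Eq. (D1), we can choose $\ell$ and then $N_\delta$ so that the square bracket is at most $\delta/2$. Finally,

$$C_\ell\|g\|\,\|\nabla g\|\le\frac\delta2\|g\|^2+\frac{C_\ell^2}{2\delta}\|\nabla g\|^2 ,$$

and Eq. (15) follows. ∎

## References

[1] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[2] P. Bonderson, V. Gurarie, and C. Nayak, Phys. Rev. B **83**, 075303 (2011).

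[3] G. Moore and N. Read, Nucl. Phys. B **360**, 362 (1991).

[4] E. V. Herland, E. Babaev, P. Bonderson, V. Gurarie, C. Nayak, and A. Sudbø, *Screening properties and phase transitions in unconventional plasmas for Ising-type quantum Hall states*, arXiv:1111.0135.

[5] E. V. Herland et al., *Freezing of an unconventional two-dimensional plasma*, arXiv:1301.3914.

[6] Y.-L. Wu, B. Estienne, N. Regnault, and B. A. Bernevig, *Braiding non-Abelian quasiholes in fractional quantum Hall states*, arXiv:1405.1720.

[7] J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

[8] W.-S. Yang, J. Stat. Phys. **49**, 1 (1987).

[9] R. Bauerschmidt and C. Webb, *The Coleman correspondence at the free fermion point*, J. Eur. Math. Soc. (2024).

[10] J. Boursier and S. Serfaty, arXiv:2410.01025 and arXiv:2509.09449.

[11] Ph. A. Martin, Rev. Mod. Phys. **60**, 1075 (1988).

[12] J. Boursier and T. Leblé, *Existence of a fluid phase for the two-dimensional one-component plasma*, arXiv:2611.17174.

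[13] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[14] P. Lammers, *A dichotomy theory for the height functions of the BKT transition*, arXiv:2211.14365.

[15] OpenAI, *BKT universality for height and planar spin fields*, preprint (2026), github.com/openai/math.

[16] L. D'Alimonte and P. Lammers, *Free energy analyticity of the disordered XY model and Debye screening in the 2D Coulomb gas*, arXiv:2603.28734.

[17] A. C. Maggs and V. Rossetto, Phys. Rev. Lett. **88**, 196402 (2002).

[18] C. Garban and A. Sepúlveda, *Quantitative bounds on vortex fluctuations in 2d Coulomb gas and maximum of the integer-valued Gaussian free field*, Proc. London Math. Soc. (2023).

[19] S. Armstrong and S. Serfaty, Ann. Probab. **49**, 46 (2021).

[20] S. Armstrong, T. Kuusi, and J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity* (Springer, 2019).

[21] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

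[22] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).
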